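\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{coro*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exam}{Example}
\newtheorem*{exam*}{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bi}{\mathbf i}
\newcommand{\bs}{\mathbf s}
\newcommand{\hy}{\hat y}
\newcommand{\GU}{G/\hskip-3.5pt/U}
\newcommand{\ord}{\operatorname{ord}}

\title[Essential monoids of reduced decompositions]
{Essential monoids of reduced decompositions: finite generation and
variation of the weight function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fang, Fourier and Littelmann attach a monoid $\Gamma$ to a birational
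sequence and a weighted lexicographic order. They conjecture that $\Gamma$ is
finitely generated, and that it is constant on the simplices of a finite
triangulation of the space of weight functions. We settle both conjectures
for the sequences given by reduced decompositions of the longest Weyl group
element. For every such sequence, each conjecture holds if and only if the
simple group is of type $\mathtt A_1,\mathtt A_2,\mathtt A_3,\mathtt A_4$ or
$\mathtt B_2$. In every other type, a single decomposition yields infinitely
many finitely generated saturated monoids, and also monoids which are not
finitely generated. Outside ten types of small rank, finite generation fails
on an open cone of weight functions. For the standard decomposition of
$SL_{n+1}$, the weight functions with a finitely generated monoid have
exponentially small density.
\end{abstract}

\maketitle

\section{Introduction}

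Toric degenerations of flag varieties are known to come from two rather
different sources. The first is representation theory: Caldero \cite{Ca} and
Alexeev and Brion \cite{AB} use string parametrizations, and Fang, Fourier
and Littelmann \cite{FFL} have placed these, together with the degenerations
coming from PBW filtrations, in the framework of birational sequences. The
second source is the theory of cluster algebras, see Gross, Hacking, Keel and
Kontsevich \cite{GHKK}, Rietsch and Williams \cite{RW} and Fujita and Oya
\cite{FO}. The construction in \cite{FFL} has a free parameter, the weight
function, and the two conjectures of that article ask what happens when this
parameter is arbitrary. We answer both questions for reduced decompositions.
The answer comes from the second source: varying the weight function amounts
to moving through all seeds of a cluster algebra.

Let us introduce the setting. Let $G$ be a simple, simply connected complex
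algebraic group of rank $n$ with $N$ positive roots. Let $B=TU$ and
$B^-=TU^-$ be opposite Borel subgroups, let $\Lambda$ be the weight lattice,
and let $f_i$ be a root vector of weight $-\alpha_i$. A reduced decomposition
$\bi=(i_1,\dots,i_N)$ of the longest element $w_0$ of the Weyl group gives a
birational sequence $S=(\alpha_{i_1},\dots,\alpha_{i_N})$, and hence a
birational map
\begin{equation}\label{chart}
\mathbb A^N\times T\longrightarrow G/U,\qquad
(t_1,\dots,t_N,h)\longmapsto \exp(t_1f_{i_1})\cdots\exp(t_Nf_{i_N})\,hU .
\end{equation}
Given a monomial order ``$>$'', the exponents of the lowest terms of the
regular functions on $\GU$ form the \emph{global essential monoid}
$\Gamma=\Gamma(S,>)\subset\Lambda\times\Z^N$. Its part over the multiples of
a dominant weight $\lambda$ is denoted by $\Gamma(\lambda)$. If $\Gamma$ is
finitely generated and saturated, then every affine or polarized spherical
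$G$-variety degenerates to a normal toric variety \cite{FFL}.

The orders used in \cite{FFL} first compare the values of a \emph{weight
function} $\Psi(\mathbf m)=\sum\Psi_km_k$, $\Psi_k\in\N$, and then break ties
by one of four lexicographic rules. Two conjectures are made there:
\begin{itemize}
\item[(I)] the monoid $\Gamma$ is always finitely generated \cite[\S1]{FFL};
\item[(II)] the space of weight functions up to scaling has a finite
triangulation such that $\Gamma$ is constant on the interior of each simplex
\cite[\S10.2]{FFL}.
\end{itemize}

Our results are collected in the following theorem. The seeds are those of
the cluster structure recalled in section~\ref{seeds}. An \emph{open cone} is
a non-empty open subset of $\R^N$ which is stable under positive scalars.

\begin{thm*}
Let $\bi$ be any reduced decomposition of $w_0$.
\begin{itemize}
\item[{\it i)}] For every seed $\bs$ there is an open cone $\mathcal W_\bs$
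such that, for every order refining a weight function in $\mathcal W_\bs$,
the monoid $\Gamma$ is finitely generated and saturated. Up to an isomorphism
of lattices, it is the monoid of $g$-vectors of $\C[\GU]$ with respect to
$\bs$.
\item[{\it ii)}] If $G$ is of type
$\mathtt A_1,\mathtt A_2,\mathtt A_3,\mathtt A_4$ or $\mathtt B_2$, then
$\Gamma$ is finitely generated and saturated for every monomial order, and a
triangulation as in {\rm (II)} exists.
\item[{\it iii)}] In every other type there is a weight function such that,
for every order refining it, neither $\Gamma$ nor any $\Gamma(\lambda)$ with
$\lambda$ regular is finitely generated. Moreover, infinitely many distinct
monoids occur in {\it i)}, and no triangulation as in {\rm (II)} exists.
\item[{\it iv)}] If in addition $G$ is not of type
$\mathtt A_5,\mathtt B_3,\mathtt C_3,\mathtt D_4$ or $\mathtt G_2$, then all
weight functions in some open cone have the property in {\it iii)}.
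\end{itemize}
\end{thm*}

\begin{coro*}
For the birational sequence of a reduced decomposition, the conjectures
{\rm (I)} and {\rm (II)} are equivalent. They hold if and only if $G$ is of
type $\mathtt A_1,\mathtt A_2,\mathtt A_3,\mathtt A_4$ or $\mathtt B_2$.
\end{coro*}

\begin{exam*}
{\it Type $\mathtt G_2$.} See Example~\ref{explicit}. Take
$\bi=(1,2,1,2,1,2)$. The weight function $(1,1,1,1,1,1)$ with the opposite
lexicographic rule gives the string cone \cite{FFL}. For the weight function
$(2,1,1,1,2,1)$ the monoid is not finitely generated, however the ties are
broken.
\end{exam*}

\begin{exam*}
{\it Random weight functions.} See section~\ref{random}. Let $G=SL_{n+1}$,
$n\ge6$, and take the decomposition $s_1(s_2s_1)\cdots(s_n\cdots s_1)$. The
weight functions which have a refinement with finitely generated $\Gamma$
have upper density at most $e^{-\kappa n^2}$, for an absolute constant
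$\kappa>0$. So for this decomposition finite generation is the exception in
large rank.
\end{exam*}

Let us explain what is due to earlier work. That seeds give toric
degenerations is known from \cite{GHKK}, \cite{RW}, \cite{FO} and
\cite{BCMN}. Section~\ref{asm} adapts the arguments of \cite[\S9]{GHKK}, and
the point of {\it i)} is that one birational sequence realizes all seeds. Cho,
Kim, Kim and Park \cite{CKKP} use seeds with multiple arrows to construct
infinitely many Lagrangian tori in flag manifolds. The list in {\it ii)} is
the list of finite cluster types from \cite{BFZ}, and the borderline role of
$\mathtt A_5$ and $\mathtt D_4$ is familiar from \cite{GLS}. Initial algebras
which are not finitely generated, and which are infinite in number, occur for
invariants of permutation groups \cite{Ku}. A geometric relative of our
obstruction is the behavior of the valuations at the node of a plane cubic
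\cite[\S6]{LXZ}. Finally, the question in \cite{FFL} whether dominant sequences
are birational has recently been answered in the negative by Chen, Li and Wei
\cite{CLW}.

The proof starts from the observation, made in section~\ref{orders}, that a
lowest term valuation in the chart \eqref{chart} is a lowest term valuation
in every cluster. In section~\ref{asm} we treat the orders which are positive
for some seed, and in section~\ref{finite} we show that in finite type there
are no others. The main step is section~\ref{ranktwo}. There we show that
finite generation of $\Gamma$ passes to the cluster algebra of rank two
attached to any two adjacent vertices of any seed. We then use the greedy
basis of Lee, Li and Zelevinsky \cite{LLZ} to rule out finite generation in
rank two. Suitable seeds are constructed in section~\ref{arrows}, and the
proof is completed in section~\ref{infinite}.

We do not decide finite generation for each individual order. In particular,
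we leave open whether $\Gamma$ can be finitely generated for an order which is
positive for no seed.

\section{Glossary}
The following symbols keep their meaning throughout.
\begin{itemize}
\item[-] $R=\C[\GU]=\C[G/U]=\bigoplus_{\lambda}V(\lambda)^*$;
\item[-] $Z=B^-\cap Bw_0B$, viewed as an open subset of $G/U$;
\item[-] $M=\Lambda\times\Z^N$: the exponents of the Laurent monomials
$e^\lambda t^{\mathbf m}$;
\item[-] $k^+$: the smallest $l>k$ with $i_l=i_k$; $J$: the set of all $k$ for
which $k^+$ exists;
\item[-] $x_{j,\bs}$, $\hy_{k,\bs}$: the variables and the exchange ratios of
a seed $\bs$ (section~\ref{seeds});
\item[-] $\nu$: the lowest term valuation; $\nu(A)$: its values on
$A\setminus\{0\}$;
\item[-] $y^\bs(\Psi)$: the coordinates of $\Psi$ in the seed $\bs$
(section~\ref{orders}); $[a]_+=\max(a,0)$.
\end{itemize}

\section{The variety $Z$ and its seeds}\label{seeds}

\subsection{Seeds}
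A seed $\bs$ in $\C(Z)$ consists of algebraically independent generators
$x_j=x_{j,\bs}$, $N+n$ in number, and an integral exchange matrix $(b_{jk})$
whose columns are indexed by the mutable indices. We set
$\hy_k=\hy_{k,\bs}=\prod_jx_j^{b_{jk}}$. The mutation at $k$ replaces $x_k$ by
\begin{equation}\label{exchange}
x_k'=x_k^{-1}\prod_jx_j^{[-b_{jk}]_+}\,(1+\hy_k)
    =x_k^{-1}\prod_jx_j^{[b_{jk}]_+}\,(1+\hy_k^{-1}).
\end{equation}
It changes the signs of the $k$-th row and column, and it adds
$[b_{jk}]_+[b_{kl}]_+-[-b_{jk}]_+[-b_{kl}]_+$ to the other entries $b_{jl}$.
By \cite[Proposition 3.9]{FZ4},
\begin{equation}\label{ymut}
\hy_k'=\hy_k^{-1},\qquad
\hy_l'=\hy_l\,\hy_k^{[b_{kl}]_+}(1+\hy_k)^{-b_{kl}}\quad(l\neq k).
\end{equation}
For mutable $j,k$ we write $j\to k$ if $b_{jk}>0$, and we call
$|b_{jk}b_{kj}|$ the \emph{weight} of this arrow. We write
$j\rightrightarrows k$ if $b_{jk}=-b_{kj}=2$.

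\subsection{The cluster structure}
We use the following known facts on the double Bruhat cell $Z$.

\smallskip\noindent
{\bf (F1)} Each reduced decomposition $\bi$ defines a seed $\bs_\bi$ whose
upper cluster algebra, with frozen variables inverted, is $\C[Z]$. Its
variables are Laurent monomials in the coordinates \eqref{chart}, and their
exponents form a basis of $M$. The set of mutable indices is $J$, and
\begin{equation}\label{yt}
\hy_k=t_k/t_{k^+}\qquad(k\in J).
\end{equation}
The arrows between mutable indices are of two kinds. There is an arrow
$k^+\to k$ of weight one. If $k<l<k^+<l^+$ and $i_k,i_l$ are adjacent in the
Dynkin diagram, there is an arrow $k\to l$, with $b_{kl}=-a_{i_ki_l}$ and
$b_{lk}=a_{i_li_k}$ given by the Cartan matrix.

This is the seed of \cite[Theorem 2.10]{BFZ}, pulled back by the twist
isomorphism of \cite{FZ1}. The monomial expressions and \eqref{yt} are the
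Chamber Ansatz, see \cite{BZ}, \cite[Theorem 1.9]{FZ1} and \cite{W}. The global
sign of the exchange matrix does not affect the algebra; we fix it by
\eqref{yt}.

\smallskip\noindent
{\bf (F2)} The seeds $\bs_\bi$ are all mutation equivalent, up to relabelling
\cite{FG,SW}. From now on a \emph{seed} is a member of this class.

\smallskip\noindent
{\bf (F3)} There is a basis $\Theta$ of $\C[Z]$ with the following property.
For every seed $\bs$, each $\vartheta\in\Theta$ is a Laurent polynomial of the
form
\[
\vartheta=x_\bs^{\,g_\bs(\vartheta)}
\Big(1+\sum_{0\ne \mathbf a\in\N^J}c_{\mathbf a}\,\hy_\bs^{\,\mathbf a}\Big),
\]
and $g_\bs:\Theta\to\Z^{N+n}$ is a bijection. For any two seeds, the map
$g_{\bs'}\circ g_\bs^{-1}$ is linear on each cone of a finite complete rational
fan.

The theta basis of \cite{GHKK} has this property, because the exchange matrix
has full rank and admits a reddening sequence \cite{SW}; see also \cite{Q}.

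\smallskip\noindent
{\bf (F4)} In the types $\mathtt A_1,\mathtt A_2,\mathtt A_3,\mathtt A_4$ and
$\mathtt B_2$ there are only finitely many seeds up to relabelling
\cite[Proposition 2.26]{BFZ}, \cite{FZ2}.

\section{Orders, weight functions and mutations}\label{orders}

\subsection{Orders}
By an \emph{order} we mean a total order on $\Z^N$ which is compatible with
addition. Every monomial order on $\N^N$ extends to one. We extend it further
to $M$ by first comparing the components in $\Lambda$, with respect to a fixed
order. Let $\nu:\C(Z)^*\to M$ be the valuation which sends a Laurent
polynomial in the coordinates \eqref{chart} to its smallest exponent. By
\cite[\S10.2]{FFL},
\[
\Gamma=\nu(R),\qquad \Gamma(\lambda)\simeq\nu(R_\lambda),\quad\text{where }
R_\lambda=\bigoplus_{m\ge0}V(m\lambda)^*.
\]

An order \emph{refines} $\Psi\in\R^N$ if $\Psi(\mathbf m)>0$ implies
$\mathbf m>0$. The ring $R$ is graded by $\lambda$ and by the total degree in
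the $t_k$. So $\Gamma$ depends only on the restriction of the order to the
vectors with $\sum m_k=0$, and adding a multiple of $(1,\dots,1)$ to $\Psi$
does not change the monoids obtained from its refinements. We may therefore
admit all $\Psi\in\Z^N$ as weight functions.

\begin{lem}\label{monomial}
For every order and every seed $\bs$, the vectors $\nu(x_{j,\bs})$ form a
basis of $M$. They are determined by the signs of the vectors $\nu(\hy_k)$
along a sequence of mutations from $\bs_\bi$ to $\bs$.
\end{lem}

\begin{proof}
The vectors form a basis for $\bs_\bi$ by (F1). Suppose they do so for $\bs$.
By \eqref{yt} and \eqref{ymut} the $\hy_k$ are algebraically independent. So
$\hy_k$ is a non-constant monomial in the $x_j$, and $\nu(\hy_k)\neq0$. Hence
$\nu(1+\hy_k)$ is $0$ or $\nu(\hy_k)$, according to the sign. Now
\eqref{exchange} shows that $\nu(x_k')+\nu(x_k)$ is an integral combination of
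the $\nu(x_j)$, $j\neq k$, which depends only on this sign.
\end{proof}

In particular, the value of $\nu$ on a Laurent polynomial in the $x_{j,\bs}$
is the smallest value on one of its monomials.

\subsection{Weight functions}
For $\Psi\in\R^N$ let $v_\Psi$ be the valuation of $\C(t_1,\dots,t_N)$ which
sends a polynomial to the minimum of $\Psi$ on its exponents. If the order
refines $\Psi$, then $v_\Psi=\Psi\circ\nu$. All $\hy_{k,\bs}$ lie in this
field, so we can define
\[
y^\bs(\Psi)=\big(v_\Psi(\hy_{k,\bs})\big)_{k\in J}\in\R^J .
\]
For $\bs_\bi$ these coordinates are the differences $\Psi_k-\Psi_{k^+}$. By
\eqref{ymut}, the mutation at $k$ changes them by
\begin{equation}\label{trop}
y_k'=-y_k,\qquad y_l'=y_l+[b_{kl}]_+\,y_k-b_{kl}\min(0,y_k)\quad(l\ne k).
\end{equation}
This is a piecewise linear homeomorphism of $\R^J$ which restricts to a
bijection of $\Z^J$. We conclude:

\begin{lem}\label{onto}
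For every seed $\bs$ the map $y^\bs:\R^N\to\R^J$ is continuous, commutes with
positive scalars, and maps $\Z^N$ onto $\Z^J$.
\end{lem}

\begin{defn}
An order is called \emph{$\bs$-positive} if $\nu(\hy_{k,\bs})>0$ for all
$k\in J$. We denote by $\mathcal W_\bs$ the set of all $\Psi$ such that all
coordinates of $y^\bs(\Psi)$ are positive.
\end{defn}

By Lemma~\ref{onto}, $\mathcal W_\bs$ is an open cone. An order refining one
of its elements is $\bs$-positive.

\section{Positive orders and saturated monoids}\label{asm}

The following proposition contains part {\it i)} of the main theorem.

\begin{prop}\label{chamber}
Let $\bs$ be a seed and set
$\Gamma_\bs=\{g_\bs(\vartheta)\mid\vartheta\in\Theta\cap R\}$. For an
$\bs$-positive order, the isomorphism $\Z^{N+n}\to M$, $g\mapsto\nu(x_\bs^g)$,
maps $\Gamma_\bs$ onto $\Gamma$. This monoid is finitely generated and
saturated.
\end{prop}

The complement of $Z$ in $G/U$ is the union of the $2n$ \emph{boundary
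divisors}, the closures of $Bs_jw_0B/U$ and of $B^-s_jB/U$. So
\begin{equation}\label{Rord}
R=\{f\in\C[Z]\mid \ord_D(f)\ge0\text{ for all boundary divisors }D\}.
\end{equation}

\begin{lem}\label{boundary}
For each boundary divisor $D$ there is a seed $\bs_D$ such that
$\ord_D(\hy_k)\ge0$ for all $k$, and such that $\ord_D$ of a Laurent polynomial
in the variables of $\bs_D$ is the minimum of $\ord_D$ on its monomials.
\end{lem}

\begin{proof}
Let $D$ be the closure of $Bs_jw_0B/U$. Choose a reduced decomposition which
starts with $j$. Its chart \eqref{chart} is a birational morphism which maps
$\{t_1=0\}$ birationally to $D$. Hence $\ord_D$ is the order of vanishing in
$t_1$.

Let $D$ be the closure of $B^-s_jB/U$. Choose a reduced decomposition which
ends with $j$, and set $u=t_N^{-1}$ and $h'=\alpha_j^\vee(t_N)h$. A computation
in $SL_2$ gives
\[
\exp(t_Nf_j)\,hU=\exp(ue_j)\,\dot s_j\,h'U
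\]
for a root vector $e_j$ of weight $\alpha_j$ and a representative $\dot s_j$ of
$s_j$. So in the coordinates $t_1,\dots,t_{N-1},u,h'$ the chart extends to
$u=0$, and it maps this divisor into $B^-s_jB/U$. The restriction to the
divisor is generically injective, because the Schubert cell of $w_0s_j$ embeds
into $G/P_j$, where $P_j$ is the minimal parabolic subgroup for $\alpha_j$.
Hence $\ord_D$ is the order of vanishing in $u$.

In both cases let $\bs_D$ be the seed of the chosen decomposition, see (F2).
Its variables differ from the coordinates just used by an invertible monomial
substitution, which gives the statement about Laurent polynomials. In
\eqref{yt}, $t_1$ can occur only in a numerator and $t_N$ only in a
denominator, so $\ord_D(\hy_k)\ge0$.
\end{proof}

\begin{proof}[Proof of the proposition]
Fix $D$. By Lemma~\ref{boundary} and (F3),
$\ord_D(\vartheta)=\ell_D(g_{\bs_D}(\vartheta))$ for the linear form
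$\ell_D(g)=\ord_D(x_{\bs_D}^g)$. We claim that
\begin{equation}\label{indep}
\ord_D\Big(\sum c_\vartheta\vartheta\Big)
=\min\{\ord_D(\vartheta)\mid c_\vartheta\neq0\}.
\end{equation}
Work in the seed $\bs_D$, and write $g'\preceq g$ if $x^{g-g'}$ is a monomial
in the $\hy_k$ with non-negative exponents. This is a partial order, since the
$\hy_k$ are independent. Among the $\vartheta$ attaining the minimum in
\eqref{indep}, choose one whose vector $g$ is minimal for $\preceq$. If $x^g$
occurs in a summand $\vartheta'$ with vector $g'$, then $g'\preceq g$, and so
$\ell_D(g')\le\ell_D(g)$. By our choice, $\vartheta'=\vartheta$. Thus $x^g$
does not cancel, and \eqref{indep} follows.

By \eqref{Rord} and \eqref{indep}, $\Theta\cap R$ is a basis of $R$. For an
$\bs$-positive order we have
$\nu(\vartheta)=\nu(x_\bs^{g_\bs(\vartheta)})$. These values are pairwise
distinct, so $\Gamma$ is the image of $\Gamma_\bs$. Now
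\[
\Gamma_\bs=\{g\in\Z^{N+n}\mid
\ell_D(g_{\bs_D}\circ g_\bs^{-1}(g))\ge0\text{ for all }D\}
\]
is, by (F3), the set of lattice points in a finite union of rational
polyhedral cones. A monoid of this form is saturated, and it is finitely
generated by Gordan's lemma.
\end{proof}

\section{The finite types}\label{finite}

We prove part {\it ii)} of the main theorem. By (F4) there are finitely many
seeds.

\begin{lem}\label{cover}
For every $\Psi\in\R^N$ there is a seed $\bs$ such that all coordinates of
$y^\bs(\Psi)$ are non-negative.
\end{lem}

\begin{proof}
Let $X\subset\R^J$ be the image under $y^{\bs_\bi}$ of the set of all $\Psi$
with this property. By \eqref{trop} it is a finite union of closed polyhedral
cones, and it has interior points. Suppose $y^\bs(\Psi)\ge0$ and only the
$k$-th coordinate vanishes. At nearby points the other coordinates are
positive, both for $\bs$ and for its mutation at $k$, and the $k$-th coordinate
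is non-negative for one of the two seeds. So the boundary of $X$ lies in a
finite union of cones of codimension at least two. The complement of such a
union is connected and dense, hence $X=\R^J$.
\end{proof}

\begin{proof}[Proof of part {\it ii)}]
Write each $\hy_{k,\bs}$ as a quotient of polynomials in the $t_l$. Let
$E\subset\Z^N$ be the finite set of non-zero differences of exponents occurring
in all these polynomials. Each $\nu(\hy_{k,\bs})$ lies in $E$, and it depends
only on the signs which the order gives to the elements of $E$.

Fix an order. The convex hull of $\{e\in E\mid e>0\}$ does not contain $0$, so
some $\Psi$ is positive on this set. Then
$v_\Psi(\hy_{k,\bs})=\Psi(\nu(\hy_{k,\bs}))$ is non-zero and has the sign of
$\nu(\hy_{k,\bs})$. By Lemma~\ref{cover} the order is $\bs$-positive for some
$\bs$, and $\Gamma$ is finitely generated and saturated by
Proposition~\ref{chamber}.

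By the same proposition and Lemma~\ref{monomial}, $\Gamma$ depends only on the
signs of the elements of $E$. For a fixed rule of breaking ties, these signs
are constant while $\Psi$ stays in a relatively open face of the arrangement of
the hyperplanes $e^\perp$, $e\in E$. Any triangulation refining this
arrangement is as required in (II).
\end{proof}

\section{An obstruction in rank two}\label{ranktwo}

\subsection{The statement}
Throughout this section let $\bs$ be a seed with two mutable indices, called
$1$ and $2$, such that
\[
b_{12}=b>0,\qquad b_{21}=-c,\qquad bc\ge4 .
\]

\begin{thm}\label{obstruction}
\begin{itemize}
\item[{\it a)}] Suppose that $y=y^\bs(\Psi)$ satisfies
\begin{equation}\label{bad}
y_1>0>y_2,\qquad b\,y_1\ge2|y_2|,\qquad c\,|y_2|\ge2y_1 .
\end{equation}
Then for every order refining $\Psi$, neither $\Gamma$ nor any
$\Gamma(\lambda)$ with $\lambda$ regular is finitely generated.
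\item[{\it b)}] Infinitely many distinct monoids $\Gamma$ arise from integral
weight functions in the cones $\mathcal W_{\bs'}$, where $\bs'$ runs over all
seeds.
\end{itemize}
\end{thm}

\subsection{The algebra $A(b,c)$}
Set $e_m=b$ for odd $m$ and $e_m=c$ for even $m$. Starting with independent
variables $z_1,z_2$, define $z_m$, $m\in\Z$, by
\begin{equation}\label{rec}
z_{m-1}z_{m+1}=1+z_m^{e_m},
\end{equation}
and let $A=A(b,c)$ be the $\C$-algebra which they generate. By \cite{BFZ}, see
also \cite{SZ},
\begin{equation}\label{bounds}
A=\C[z_0,z_1,z_2,z_3]=\bigcap_{m=0}^2\C[z_m^{\pm1},z_{m+1}^{\pm1}].
\end{equation}
Consider the imaginary cone
\[
I=\{(a_1,a_2)\in\R^2_{>0}\mid ca_1^2-bca_1a_2+ba_2^2\le0\}.
\]
It is a rational ray if $bc=4$, and it is two-dimensional if $bc>4$. Define two
linear automorphisms of $\Z^2$ by
\[
P(a)=(ba_2-a_1,\,-a_2),\qquad Q(a)=(-a_1,\,ca_1-a_2).
\]
We use the greedy basis in the following form, see
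\cite[Theorem 1.7 and Proposition 4.1]{LLZ}.

\smallskip\noindent
{\bf (F5)} The algebra $A$ has a basis which consists of the cluster monomials
$z_m^pz_{m+1}^{p'}$, $p,p'\in\N$, and of one element $z[a]$ for each
$a\in I\cap\Z^2$. The Newton polygon of $z[a]$ with respect to $z_1,z_2$ is the
triangle with vertices $-a$, $P(a)$ and $Q(a)$.

\begin{prop}\label{greedy}
Let $\nu$ be the lowest term valuation of $\C[z_1^{\pm1},z_2^{\pm1}]$ for an
order on $\Z^2$. If $\nu(z_m)<0$ for all $m\in\Z$, then $\nu(A)$ is not
finitely generated.
\end{prop}

\begin{proof}
Set $d_m=\nu(z_m)$. Then $d_1=(1,0)$, $d_2=(0,1)$, and the assumption together
with \eqref{rec} gives $d_{m-1}+d_{m+1}=e_md_m$. In particular
$\det(d_m,d_{m+1})=1$. Consider the quadratic form
\[
q(u_1,u_2)=cu_1^2+bcu_1u_2+bu_2^2 .
\]
The recursion shows that $q$ has the same expression in each basis
$d_m,d_{m\pm1}$ with $m$ odd. So $q(d_m)\in\{b,c\}$, and $q$ is positive on the
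cone spanned by $d_m$ and $d_{m+1}$, away from the origin. These cones follow
one another counterclockwise inside the component $\Sigma$ of $\{q>0\}$ which
contains the positive quadrant. Hence their interiors are disjoint, and the
cluster monomials have pairwise distinct values in $\Sigma\cup\{0\}$. The $d_m$
are distinct lattice points on which $q$ is bounded. So for $m\to\pm\infty$
their directions tend to the two boundary rays of $\Sigma$.

A direct computation gives
\[
q(P(a))=q(Q(a))=ca_1^2-bca_1a_2+ba_2^2 .
\]
It follows that $P(I)$ and $Q(I)$ are the two components of
$\{q\le0\}\setminus\{0\}$, lying in the fourth and in the second quadrant
respectively. Each of them contains one boundary ray of $\Sigma$. Since
$d_1,d_2<0$, both $P(a)$ and $Q(a)$ are smaller than $-a$. So $\nu(z[a])$ is
the smaller one of $P(a)$ and $Q(a)$. We see that the basis in (F5) has
pairwise distinct values. These values make up $\nu(A)$, and therefore:
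\begin{equation}\label{exactlyone}
\text{for }a\in I\cap\Z^2,\text{ exactly one of }P(a),\,Q(a)
\text{ lies in }\nu(A).
\end{equation}

Suppose that $\nu(A)$ is finitely generated, and let $\mathcal C$ be the closed
rational polyhedral cone which it spans. The sets $I\cap P^{-1}(\mathcal C)$
and $I\cap Q^{-1}(\mathcal C)$ are closed in $I$. They cover $I$ by
\eqref{exactlyone}, because the rational rays are dense in $I$. Neither of them
is empty, because $\mathcal C$ contains both boundary rays of $\Sigma$. As $I$
is connected, the rational polyhedral cone
$P^{-1}(\mathcal C)\cap Q^{-1}(\mathcal C)$ meets $I$. An irrational ray of a
rational polyhedral cone in the plane is an interior ray, so the intersection
contains a lattice point $a$. After replacing $a$ by a multiple, both $P(a)$
and $Q(a)$ lie in $\nu(A)$. This contradicts \eqref{exactlyone}.
\end{proof}

\subsection{Reduction to rank two}
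Let $K$ be the ring of Laurent polynomials in the variables $x_j$, $j\ne1,2$,
of $\bs$. Let $K'$ be the ring of Laurent polynomials in their roots
$x_j^{1/bc}$. Multiplying $x_1$ and $x_2$ by suitable monomials in $K'$, we
obtain elements $z_1,z_2$ with
\[
z_1^{\,b}=\hy_2,\qquad z_2^{\,c}=\hy_1^{-1}.
\]
By Lemma~\ref{monomial}, $\nu$ extends to a lowest term valuation of
$K'[z_1^{\pm1},z_2^{\pm1}]$ with values in $M\otimes\mathbb Q$. It restricts to
a lowest term valuation of $\C[z_1^{\pm1},z_2^{\pm1}]$, and so $\nu(A)$ is
defined.

\begin{lem}\label{reduction}
If $\Gamma$ is finitely generated, or if $\Gamma(\lambda)$ is finitely
generated for a regular dominant $\lambda$, then $\nu(A)$ is finitely
generated.
\end{lem}

\begin{proof}
Inverting an element $f$ of a ring adds the single generator $-\nu(f)$ to its
monoid of values. For regular $\lambda$, let $\Delta\in V(2\lambda)^*$ be the
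product of the highest and the lowest weight vector of $V(\lambda)^*$. Its zero
set in $G/U$ is the complement of $Z$. Writing $C=\C[U^-\cap Bw_0B]$, we get
\[
R[\Delta^{-1}]=\C[Z]=\bigoplus_{\mu\in\Lambda}e^\mu C,\qquad
R_\lambda[\Delta^{-1}]=\bigoplus_{m\in\Z}e^{m\lambda}C .
\]
So under either assumption $\nu(C)$ is finitely generated, and hence so is
$\nu(\C[Z])$.

Let $A'$ be the ring generated by $\C[Z]$ and $K'$. It arises from $\C[Z]$ by
first inverting the $x_j$, $j\neq1,2$, and then adjoining their roots. The
second step is a free extension, with a basis of monomials whose values lie in
distinct cosets of $M$. Hence $\nu(A')=\nu(\C[Z])+\nu(K')$ is finitely
generated.

By \eqref{exchange}, the mutated variables $x_1'$ and $x_2'$ agree with $z_3$
and $z_0$ up to units of $K'$. So the first equality in \eqref{bounds} gives
$K'\otimes A\subset A'$. Every element of $\C[Z]$ is a Laurent polynomial in
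the variables of $\bs$, and in those of its mutations at $1$ and at $2$. So the
second equality gives $A'\subset K'\otimes A$. It follows that
$\nu(A')=\nu(K')\oplus\nu(A)$, and $\nu(A)$ is a quotient of a finitely
generated monoid.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{obstruction}]
By \eqref{rec}, each $z_m^{e_m}$ is a rational function in $\hy_1,\hy_2$. For a
weight function $\Psi$ set $\delta_m=-v_\Psi(z_m^{e_m})/e_m$. If $\delta_m>0$,
then $\nu(z_m)<0$ for every order refining $\Psi$. We have
\[
\delta_{m-1}+\delta_{m+1}=e_m[\delta_m]_+ .
\]
Suppose that $\delta_m>0$ and $e_m\delta_m\ge2\delta_{m-1}$. Then
$\delta_{m+1}\ge e_m\delta_m/2>0$, and $bc\geq4$ implies
$e_{m+1}\delta_{m+1}\ge2\delta_m$. By induction, and by the same argument in the
opposite direction:
\begin{equation}\label{propagate}
\delta_m>0,\quad e_m\delta_m\ge2\delta_{m\mp1}
\qquad\Longrightarrow\qquad \delta_{m\pm l}>0\ \text{ for all }l\ge0 .
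\end{equation}

{\it a)} Here $\delta_1=-y_2/b$ and $\delta_2=y_1/c$. So \eqref{bad} says that
$\delta_1,\delta_2>0$, $c\delta_2\ge2\delta_1$ and $b\delta_1\ge2\delta_2$. By
\eqref{propagate} all $\delta_m$ are positive. The claim follows from
Proposition~\ref{greedy} and Lemma~\ref{reduction}.

{\it b)} For odd $m\ge1$ let $\bs_m$ be obtained from $\bs$ by $m-1$ mutations,
alternately at $1$ and at $2$. By \eqref{ymut}, the first two exchange ratios
of $\bs_m$ are $z_{m+1}^{-c}$ and $z_m^{\,b}$. Choose an integral
$\Psi\in\mathcal W_{\bs_m}$ and an order $>_m$ refining it. For this $\Psi$ we
have $\delta_m<0<\delta_{m+1}$. Hence $\delta_{m-1}=-\delta_{m+1}<0$ and
$\delta_{m-2}=-\delta_m>0$. By \eqref{propagate},
\begin{equation}\label{tail}
\nu(z_l)<0\quad\text{with respect to }>_m,\text{ for all }l\le m-2 .
\end{equation}

By a diagonal argument, we can pass to a subsequence along which the sign of
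each vector in $\Z^N$ is eventually constant. The limiting signs define an order
$>_\infty$. The value of $\nu$ on a given rational function, and its sign,
depend only on finitely many comparisons. So by \eqref{tail} we have
$\nu(z_l)<0$ for all $l$ with respect to $>_\infty$. By Proposition~\ref{greedy}
and Lemma~\ref{reduction}, $\Gamma(S,>_\infty)$ is not finitely generated.

The set $\nu(V(\lambda)^*)$ also depends only on finitely many comparisons. So
for each $\lambda$, the monoids $\Gamma(S,>_m)$ and $\Gamma(S,>_\infty)$
eventually have the same fiber over $\lambda$. If one monoid occurred infinitely
often among the $\Gamma(S,>_m)$, it would be equal to $\Gamma(S,>_\infty)$. This
is impossible, because $\Gamma(S,>_m)$ is finitely generated by
Proposition~\ref{chamber}.
\end{proof}

\section{Seeds with multiple arrows}\label{arrows}

\begin{prop}\label{existence}
If $G$ is not of type $\mathtt A_1,\mathtt A_2,\mathtt A_3,\mathtt A_4$ or
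$\mathtt B_2$, then some seed has an arrow of weight $4$. If in addition $G$ is
not of type $\mathtt A_5,\mathtt B_3,\mathtt C_3,\mathtt D_4$ or $\mathtt G_2$,
then some seed has an arrow of weight at least $9$.
\end{prop}

Under the first assumption the Dynkin diagram has a subdiagram of type
$\mathtt G_2$, $\mathtt B_3$, $\mathtt C_3$, $\mathtt D_4$ or $\mathtt A_5$.
Under the second it has one of type $\mathtt B_4$, $\mathtt C_4$, $\mathtt D_5$,
$\mathtt F_4$ or $\mathtt A_6$. By (F2) we may start with any reduced
decomposition of $w_0$, and any reduced word can be extended to one. Mutations
inside a full subquiver can be computed in this subquiver. So the proposition
follows from the three constructions below.

\subsection{From weight $4$ to weight at least $9$}\label{nine}
Suppose $w\rightrightarrows u\leftarrow z$ is a full subquiver, and set
$\beta=b_{zu}$. The mutation at $w$ gives $z\to u\rightrightarrows w$. The
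mutation at $u$ then gives $b_{zu}=-\beta$, $b_{zw}=2\beta$ and $b_{wu}=2$. A
last mutation at $w$ gives $b_{zu}=-\beta+4\beta=3\beta$. By
skew-symmetrizability $b_{uz}$ has been tripled too. So the weight of $z\to u$
has been multiplied by $9$.

\subsection{Diagrams with a branch point or a multiple edge}\label{branch}
In the types $\mathtt G_2$, $\mathtt B_3$, $\mathtt C_3$, $\mathtt D_4$ there is
a node $j$ which is adjacent to all other nodes, and
$\sum_{i\neq j}a_{ij}a_{ji}=3$. Let $\mathbf p$ be a list of the other nodes.
The word $(j,\mathbf p,j,\mathbf p,j)$ is reduced, since it consists of five
alternating factors of a bipartite Coxeter element, and the Coxeter number is
$6$.

Let $q_1,q_2$ be the first two positions of $j$, and let $p_i$ be the first
position of the letter $i$. By (F1) the arrows between these vertices are
$q_1\to p_i\to q_2$ and $q_2\to q_1$. After one mutation at each $p_i$ we have
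\[
b_{q_1q_2}=-1+\sum_{i\ne j}a_{ji}a_{ij}=2,\qquad\text{that is, }\
q_1\rightrightarrows q_2 .
\]

The diagrams $\mathtt B_4$, $\mathtt C_4$, $\mathtt D_5$, $\mathtt F_4$ arise by
attaching a further node $j'$ to one of the nodes $i$. The word
$(j,j',\mathbf p,j,j',\mathbf p,j,j')$ is reduced for the same reason. The first
position $z$ of $j'$ is joined to the vertices above only by an arrow
$z\to p_i$. So the same mutations give the full subquiver
$q_1\rightrightarrows q_2\leftarrow z$, and section~\ref{nine} applies.

\subsection{Type $\mathtt A$}\label{typeA}
Take the word $(1)(2,1)\cdots(n,\dots,1)$, and write $(i,m)$ for the position of
the letter $i$ in the $m$-th bracket. This position is mutable for
$1\le i\le m\le n-1$. The arrows are
\[
(i,m+1)\to(i,m),\qquad (i+1,m)\to(i,m),\qquad (i,m)\to(i+1,m+1),
\]
all of weight one. For $n\ge5$ the six vertices
\[
u=(2,4),\quad(1,3),\quad(1,2),\quad w=(2,2),\quad(3,3),\quad(3,4)
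\]
span a hexagon without chords, whose arrows alternate in direction. Mutating at
sinks and sources of the hexagon other than $u$, we can turn it into two
oriented paths of length three from $w$ to $u$. If we mutate at an inner vertex
of such a path and then discard that vertex, the path becomes shorter by one.
Doing this four times leaves $w\rightrightarrows u$.

For $n\ge6$ the vertex $z=(2,5)$ is joined to the hexagon only by the arrow
$z\to u$. We have not mutated at $u$, so we end with the full subquiver
$w\rightrightarrows u\leftarrow z$, and section~\ref{nine} applies. This proves
Proposition~\ref{existence}. \qed

\section{The infinite types}\label{infinite}

\begin{proof}[Proof of parts {\it iii)} and {\it iv)}]
By Proposition~\ref{existence} there is a seed as in section~\ref{ranktwo}. Since
$bc\ge4$, the inequalities \eqref{bad} have the solution $y_1=c$, $y_2=-2$. By
Lemma~\ref{onto} it is attained by an integral weight function, to which
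Theorem~\ref{obstruction}\,{\it a)} applies.

By Theorem~\ref{obstruction}\,{\it b)}, infinitely many monoids arise from weight
functions $\Psi$ in the cones $\mathcal W_\bs$. Each of them arises from all
weight functions in an open cone. Indeed, given an $\bs$-positive order, the
weight functions which reproduce its signs on a given finite set of non-zero
vectors form an open cone. If the set is large enough, then their refinements
are $\bs$-positive and have the same values $\nu(x_{j,\bs})$. By
Proposition~\ref{chamber} they give the same monoid. Now in a finite
triangulation, every open cone contains a rational point in the interior of a
maximal simplex. So no triangulation as in (II) exists. This proves {\it iii)}.

Under the assumption of {\it iv)} we can choose the seed such that $bc>4$. Then
\eqref{bad} can be satisfied with strict inequalities. By Lemma~\ref{onto}, these
strict inequalities define an open cone of weight functions.
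\end{proof}

\begin{exam}\label{explicit}
In the types $\mathtt G_2$, $\mathtt B_3$, $\mathtt C_3$, $\mathtt D_4$ take
$\bi=(j,\mathbf p,j,\mathbf p,j,\mathbf p)$, with the notation of
section~\ref{branch}. Let $\Psi_k=2$ at the first and the last position of $j$,
and let $\Psi_k=1$ otherwise. Then $y_{q_1}=1$, $y_{q_2}=-1$ and $y_{p_i}=0$. By
\eqref{trop}, the mutations at the $p_i$ do not change these numbers. So
\eqref{bad} holds for the arrow $q_1\rightrightarrows q_2$, with $b=c=2$. Hence
$\Gamma$ is not finitely generated for any order refining $\Psi$.
\end{exam}

\section{Example: random weight functions for $SL_{n+1}$}\label{random}

Let $G=SL_{n+1}$, and let $\bi$ be the decomposition of section~\ref{typeA}.
Denote by $\pi_n(H)$ the proportion of those $\Psi\in\{1,\dots,H\}^N$ which have
a refinement such that $\Gamma$ is finitely generated.

\begin{thm}
There is a constant $\kappa>0$ such that
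$\limsup_{H\to\infty}\pi_n(H)\le e^{-\kappa n^2}$ for all $n\ge6$.
\end{thm}

\begin{proof}
The mutations in sections~\ref{typeA} and \ref{nine} take place inside a full
subquiver with seven vertices, and they produce an arrow of weight $9$. By
\eqref{trop}, the strict form of \eqref{bad} for this arrow depends only on the
differences $\Psi_k-\Psi_{k^+}$ at these seven vertices. So it is a condition on
the $\Psi_{(i,m)}$ with $1\le i\le3$ and $2\le m\le6$. It defines an open cone in
the space of the coordinates involved, and this cone is stable under adding
constants. Hence it contains a box of volume $p>0$ inside the unit cube.

The arrows in section~\ref{typeA} are invariant under the translations
$(i,m)\mapsto(i+r,m+d)$. The seven translated vertices are mutable if
$0\le r\le d\le n-6$. So each such translation gives a copy of the condition,
with the same $p$. The copies with $r\in3\Z$ and $d\in5\Z$ involve pairwise
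disjoint sets of coordinates. Their number is at least $\kappa'n^2$ for some
constant $\kappa'>0$. By Theorem~\ref{obstruction}\,{\it a)}, a weight function
counted by $\pi_n(H)$ satisfies none of these conditions. Therefore
$\limsup_{H\to\infty}\pi_n(H)\le(1-p)^{\kappa'n^2}$.
\end{proof}

\end{document}
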